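# Nearly Optimal Multi-Parameter Mechanisms for Consumer Surplus Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of heterogeneous items when payments are burned, so that the designer maximizes *consumer surplus*, the value delivered minus the payments charged. Guarantees against social welfare necessarily lose a logarithmic factor. Against the optimal mechanism, recent work achieves a factor of about 3 for additive bidders and 3.80 for unit-demand bidders with independent values.

Our main result is a polynomial-time approximation scheme. For any number of additive bidders and items, arbitrary independent finitely supported values, and every fixed $\varepsilon>0$, we compute an exactly Bayesian incentive compatible mechanism that obtains a $1-\varepsilon$ fraction of the optimal consumer surplus. For unit-demand bidders, the same framework obtains a $1-1/e-\varepsilon$ fraction. This rises to $1-\varepsilon$ when every item has $\Omega(\varepsilon^{-3})$ copies.

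## 1 Introduction

A designer who allocates scarce goods must learn who values them, and payments are the standard way to find out. In many applications, however, the available payments benefit nobody. Applicants wait in line, fill in forms, or spend computation. Such costs screen bidders as money does, but they are subtracted from the value that the allocation creates.

Hartline and Roughgarden [17] formulated this problem as consumer surplus maximization. They found the optimal Bayesian mechanism in single-parameter settings and showed that its surplus can be a factor $\Theta(\log n)$ below the optimal welfare with $n$ bidders. Ezra, Schoepflin and Shaulker [12] obtained logarithmic guarantees in several multi-parameter settings. Ezra [11] then obtained the tight factor $H_n$ for arbitrary valuations.

A comparison with welfare does not tell the designer how close she is to the best *implementable* surplus, and both [12] and [14] ask for a tighter, tractable benchmark. Goldner, Lundy and Tsilivis [15] and Cai, Li and Wu [8] recently showed that simple mechanisms approximate the optimal surplus within a constant factor when item values are independent.

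This leaves open whether the optimum itself is within reach. The natural linear program has a variable for every vector of item values, so its size is exponential in the number of items. We show that, for additive bidders, the optimum can nevertheless be approached arbitrarily closely in polynomial time.

### 1.1 Our Contribution and Techniques

Let $\mathrm{OPT}$ be the largest expected consumer surplus of a Bayesian incentive compatible (BIC), interim individually rational mechanism with nonnegative payments. All values are independent. They need not be identically distributed or regular, and their range is unrestricted.

**Theorem 1.** *For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm with the following guarantee. Given the value distributions of $n$ additive bidders for $m$ items, it outputs with high probability a BIC, ex-post individually rational mechanism with nonnegative payments and expected consumer surplus at least $(1-\varepsilon)\mathrm{OPT}$.*

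**Theorem 2.** *For unit-demand bidders, the same holds with surplus at least $(1-1/e-\varepsilon)\mathrm{OPT}$. There is an absolute constant $c$ such that, if every item has at least $c\varepsilon^{-3}$ copies, the surplus is at least $(1-\varepsilon)\mathrm{OPT}$.*

| Bidders | Earlier ratios against $\mathrm{OPT}$ | This paper |
|---|---|---|
| Additive | $3+\varepsilon$ [8] | $1+\varepsilon$ |
| Unit-demand | $3.80$ [8]; $5.67+\varepsilon$ in polynomial time [15] | $\frac{e}{e-1}+\varepsilon\approx1.582$ |
| Unit-demand, large supply | as above | $1+\varepsilon$ |

The exponent of the running time is a computable but extremely fast-growing function of $1/\varepsilon$. The theorems therefore settle approximability, but they do not give practical algorithms.

Money burning creates two difficulties. Errors proportional to welfare are unaffordable, since welfare can greatly exceed $\mathrm{OPT}$. Moreover, a bidder whose allocation is simplified cannot be compensated in cash. We address both by reducing to a single buyer whose allocation is costly to the designer, measuring errors against surplus and cost, and compensating the buyer with artificial currency.

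The main step (Section 2) replaces an arbitrary menu by a *table* of constant size. A row of the table lets the buyer name a few items and spend a budget on the others, subject to caps. The caps are the delicate part. They must be high enough to preserve the value of her many ordinary items. They must also be low enough that she cannot profit by hiding an exceptional item among them. We set them by a *planting* argument. Disguising a few exceptional items as suitably chosen ordinary ones barely changes the distribution of her report, so the original menu already allowed her this much.

Section 3 shows that rare outcomes with large utility or cost can be handled item by item. Section 4 combines the bidders. For additive bidders it enforces the exact single-item feasibility constraints, which avoids the constant loss of contention resolution.

### 1.2 Additional Related Work

Fotakis et al. [13] approximate welfare by surplus in general outcome spaces, and Goldner and Lundy [14] study i.i.d. unit-demand bidders. The mechanisms of [8, 15] are much simpler than ours and cover more valuation classes. Section 3 uses their bound on the variation of utility by single-coordinate deletions. Budgets that link many decisions appear in [8, 19].

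Our closest technical predecessors concern revenue. Daskalakis and Weinberg [9] exploit symmetry among items. Kothari et al. [20] create such symmetry by rounding and obtain a quasi-polynomial scheme for one unit-demand buyer. They leave additive buyers and multiple buyers open. Cai, Daskalakis and Weinberg [7] give algorithms polynomial in the number of types, which is exponential here.

Several standard ideas also enter our proof:

- separating rare high values [3, 20];
- perturbing prices to repair approximate incentives [4];
- dynamic programming over aggregate statistics [6];
- reducing many bidders to one [1, 2];
- using Bernoulli factories for exact incentives [10].

## 2 Bounded Instances

### 2.1 Model

The values $v_{ij}\ge0$ are independent, with explicitly listed rational finite distributions. With additive bidders, each item has one copy. With unit-demand bidders, item $j$ has $k_j\ge1$ copies. We may assume that a unit-demand bidder receives at most one item: giving her only her reported favorite from a bundle preserves truthful utility and does not help deviations.

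"With high probability" refers to the computation of the mechanism. The failure probability can be reduced to $\gamma$ in time polynomial in $\log(1/\gamma)$. The mechanism itself runs in expected polynomial time.

Sections 2 and 3 concern one buyer. A *menu* is a set of entries $(x,p)\in[0,1]^m\times\mathbb R_+$ containing $(0,0)$. A buyer with values $v$ chooses an entry $(x(v),p(v))$ maximizing $v\cdot x-p$, and obtains utility $u(v)$. The function $u$ is convex and nondecreasing, with subgradient $x(v)$. Each bidder's interim rule in a BIC mechanism is a finite menu.

We use the following search procedure, proved in Appendix A.

**Lemma 3.** *Fix $d,R,\eta>0$. Suppose each item has a list of options, each with a score and a vector in $\mathbb R_+^d$. In polynomial time one can list selections of one option per item such that every selection has a listed counterpart with at least its total score. The coordinate sums of the two selections, capped at $R$, differ by at most $\eta$.*

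Fix integers $1\le B\le V$. In a *bounded instance*, each item $j$ has a list of *versions*. A version consists of a value distribution on $[0,V]$, a score, and a pair $\mathbf c_j=(c_j,d_j)$ of convex, nondecreasing, piecewise-linear functions $[0,1]\to[0,B]$ that vanish at zero. The first function is the designer's cost. The second will encode the unit-demand constraint.

Given a selection of versions, let $\mathbf C(x)=\sum_j\mathbf c_j(x_j)$ be the *usage* of $x$, and let $C(x)$ be its first coordinate. A menu is *admissible* if every entry satisfies $\mathbf C(x)\le(B,1)$. Its payoff is
$$J_B=\mathbb E\big[\min\{u(v),B\}-C(x(v))\big].$$

For a *rate* $\lambda\in\mathbb R_+^2$ and a cap $a\in[0,1]$, define the gains
$$\gamma_j(v;a,\lambda)=\max_{0\le x\le a}\{vx-\lambda\cdot\mathbf c_j(x)\},\qquad \Gamma_j^\lambda(v)=\gamma_j(v;1,\lambda),\qquad g(\lambda)=\sum_j\mathbb E\,\Gamma_j^\lambda(v_j).$$
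The function $\gamma_j$ is nondecreasing in $v$ and nonincreasing in $\lambda$. In $a$ it is concave, nondecreasing, and zero at zero.

**Proposition 4.** *For fixed $B,V,\varepsilon$, one can list in polynomial time pairs of a selection and an admissible menu, with polynomial-time best responses, that satisfy the following. Take any selection with $g(V,V)\le V$, and any finite admissible menu $\mathcal M_0$ for it with prices at most $V$. Some listed pair has at least the same total score and, under any tie-breaking, payoff at least $J_B(\mathcal M_0)-\varepsilon$.*

### 2.2 The Table Mechanism

Fix the selection and menu in the proposition, and call them the *reference*. Let $1/\delta$ be a large integer. In this section, $O(\cdot)$ hides factors depending only on $V$.

Multiply every entry of $\mathcal M_0$ by $1-3\delta$. This loses $O(\delta)$ and ensures $x_j\le1-3\delta$ and $\mathbf C(x)\le(1-3\delta)(B,1)$. From now on, $u,x,p$ refer to this scaled menu.

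Write $v_j=Q_j(\omega_j)$, where the $\omega_j$ are independent and uniform on $[0,1]$ and $Q_j$ is nonincreasing. Set $Q_j(s)=0$ for $s>1$.

**Constants.** We use positive integers
$$K,\quad M,\quad 1/\zeta,\quad M',\quad 1/\eta,\quad K'.$$
Claim 5 chooses $K$ and $M$. Each of the other four is sufficiently large in terms of $V$, $\delta$, and the constants before it. We write $o(1)$ for an error that these four choices make as small as desired, and in particular at most $\delta$. Put $L=KM/\delta$. Let $\mathcal L$ be the grid of spacing $\delta$ in $[0,5V^2/\delta]^2$.

**Claim 5.** *There are $K,M$, from a finite set depending only on $V,\delta$, and a set $\mathcal R\subseteq\mathcal L$ containing $(V,V)$, with the following properties. Define $\Gamma_j=\max_{\lambda\in\mathcal R}\Gamma_j^\lambda$ and the mass $\pi_j=\mathbb E\,\Gamma_j(v_j)$. Then:*

- *(a) $\sum_j\pi_j\le K$, and $g(\lambda)\ge K'$ for every $\lambda\in\mathcal L\setminus\mathcal R$.*
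- *(b) $\sum_j\mathbb E[\Gamma_j(v_j)\mathbf 1\{M\pi_j<\omega_j\le M'\pi_j\}]\le\delta$.*
- *(c) $\sum_j\mathbb E[x_j(v)\mathbf 1\{\omega_j\le M\pi_j\}]\,\big(Q_j(M\pi_j)-Q_j(M'\pi_j)\big)\le\delta$.*

*Proof.* Given $K$, set $M_1=1$ and let $M_{k+1}$ be the value of $M'$ required for $M=M_k$. We will take $M=M_k$ for some $k\le(K+3V^2)/\delta$.

Set $K_0=V$. Let $K_{r+1}>K_r$ exceed every value of $K'$ required for $K=|\mathcal L|K_r$ and these choices of $M$. For some $r\le|\mathcal L|$, no grid point has $g(\lambda)\in(K_r,K_{r+1}]$. Taking $\mathcal R=\{\lambda\in\mathcal L:g(\lambda)\le K_r\}$ and $K=|\mathcal L|K_r$ gives (a).

Summed over $k$, the left side of (b) is at most $K$. For fixed $\omega_j$, the differences in (c) telescope to at most $v_j$. Hence the sum of (c) over $k$ is at most
$$\mathbb E[v\cdot x(v)]\le V(B+1)+g(V,V)\le3V^2.$$
Some $k$ therefore satisfies both inequalities. ∎

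**Heavy and light items.** An item is *heavy* if $\pi_j\ge\eta$, and *light* otherwise. There are at most $K/\eta$ heavy items. A light item of positive mass has three zones:

- *top*, if $\omega_j\le M\pi_j$;
- *middle*, if $M\pi_j<\omega_j\le M'\pi_j$;
- *deep*, otherwise.

By monotonicity and Markov's inequality, $\Gamma_j\le1/M'$ in the deep zone. Divide the top zone into $N=V/\zeta^2$ equal *cells*.

**Tests.** Let $\mathcal A=\{\zeta,2\zeta,\dots,1\}$ and $\Lambda=\mathcal R+(\delta,\delta)$. A *test* is a pair $(a,\lambda)$ with $a\in\mathcal A\setminus\{1\}$ and $\lambda\in\Lambda$. Using right derivatives, define
$$\varphi_j^{a,\lambda}=\mathbf 1\{j\text{ deep}\}\,\big(v_j-\lambda\cdot\mathbf c_j'(a)\big)^+ .$$
In the deep zone this is the right derivative of $\gamma_j$ in $a$. There, concavity gives, for every $x\in[0,1]$,
$$\gamma_j(v_j;x,\lambda)\le\gamma_j(v_j;a,\lambda)+\varphi_j^{a,\lambda}(x-a),\qquad \varphi_j^{a,\lambda}\le\frac{\Gamma_j}{\zeta}\le\frac1{\zeta M'}.\tag{1}$$

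Suppose $\varphi_j^{a,\lambda}>0$. Then $v_ja>\lambda\cdot\mathbf c_j(a)$. Evaluating the gain at the rate $\lambda-(\delta,\delta)\in\mathcal R$ gives $\Gamma_j\ge v_ja\,\delta/(5V^2/\delta+\delta)$. Since $\Gamma_j\le1/M'$,
$$\varphi_j^{a,\lambda}>0\quad\Longrightarrow\quad v_j=o(1).\tag{2}$$

**Classes.** The *descriptor* of a light item of positive mass records:

1. the values of $Q_j$ at the cell endpoints and at $M'\pi_j$, rounded down to multiples of $\zeta$;
2. the pairs $\mathbf c_j(a)$ for $a\in\mathcal A$, rounded in the same way;
3. for each test, the label *inactive* if $\mathbb E\varphi_j^{a,\lambda}<\zeta\pi_j$, and otherwise the integer $\lfloor\log_{1+\zeta^2}(\mathbb E\varphi_j^{a,\lambda}/\pi_j)\rfloor$.

The number $N_d$ of possible descriptors does not depend on $M'$, $\eta$ or $K'$. The items with a given descriptor form a *class* $G$ if their total mass $\pi_G$ is at least $\zeta/N_d$. All other light items are *spare*. Their total mass is at most $\zeta$.

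Let $t_G^+$ and $t_G^-$ be the rounded values of $Q_j(M\pi_j)$ and $Q_j(M'\pi_j)$ in class $G$. Define
$$h_G(a,\lambda)=\sum_{j\in G}\mathbb E\big[\gamma_j(v_j;a,\lambda)\mathbf 1\{j\text{ deep}\}\big].$$

**Twins.** Keep the constants, $\mathcal R$, and the descriptors that name classes. Another selection is a *twin* of the reference if it has the same heavy items in the same versions, and if each of the following sums, capped at $K'$, is within $\eta$ of its reference value:

- each $\pi_G$ and each $h_G(a,\lambda)$;
- the total mass of spare items;
- the expected sum of $\Gamma_j$ over class items in the middle zone;
- $\sum_{j\text{ light}}\mathbb E\,\Gamma_j^\lambda$, for each $\lambda\in\mathcal L\setminus\mathcal R$.

**Tables.** A *row* specifies:

- at most $L$ *slots*, each with a class and an allocation level in $\zeta\mathbb Z\cap[0,1]$;
- a level in $\eta^2\mathbb Z\cap[0,1]$ for each heavy item;
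- a cap $a_G\in\mathcal A$ for each class;
- a budget $\mathbf b\in(\delta\mathbb Z)^2$ with $0\le\mathbf b\le(B,1)$;
- a price in $\delta\mathbb Z\cap[0,8V^2+LV]$.

A *table* is a set of rows. The number of tables is bounded by a constant.

> **Mechanism 1: the menu of a table.**
> 1. The buyer picks a row, or leaves with nothing.
> 2. She fills its slots with distinct items of the specified classes. She receives these items, and the heavy items, at the specified levels.
> 3. She chooses any allocation of the remaining items with usage at most $\mathbf b$, subject to $x_j\le a_G$ in class $G$ and $x_j\le\zeta$ for spare items.
> 4. She pays the price of the row.

A best response requires one linear program for each row and each of at most $m^L$ ways to fill its slots.

The algorithm enumerates $K,M,\mathcal R$, the class descriptors, and the heavy items with their versions. For each choice, it applies Lemma 3 to the light versions of the other items. It pairs every resulting selection with every table whose menu is admissible. This takes polynomial time, and the list contains a twin with at least the reference score. It remains to construct a good table for that twin.

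### 2.3 Analysis of the Table Mechanism

**Profiles.** A *mark* $e$ is a class $G(e)$ together with a cell. A buyer's *profile* $\sigma$ consists of the marks of her class items that lie in the top zone, together with her heavy values $\sigma_h$ rounded down to multiples of $\eta^2$.

Let $P$ be the law on profiles with the true heavy values and independent $\mathrm{Poisson}(M\pi_G/N)$ counts of each mark. A *base vector* $Z$ has independent light coordinates, with class items conditioned to lie outside the top zone. Define a law $D_\sigma$ on value vectors as follows:

1. Draw a base vector, and draw the heavy values conditional on their rounded values in $\sigma$.
2. For each mark $e$, independently draw a *site* $j\in G(e)$ with probability $\pi_j/\pi_{G(e)}$. Overwrite $\omega_j$ by a uniform point of the mark's cell.

By the standard coupling of Bernoulli and Poisson variables, the mixture $\sum_\sigma P(\sigma)D_\sigma$ is within total variation $O(M^2K\eta)=o(1)$ of the reference law. The profile of a twin buyer likewise has law within $o(1)$ of $P$.

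A cell of a class is *steep* if its two rounded endpoint values differ. At most a $\zeta$ fraction of the cells are steep. For a mark $e$ in a cell that is not steep, every value in the cell lies in $[w_e,w_e+\zeta)$, where $w_e$ is the common rounded value.

Call $\sigma$ *regular* if it has at most $L$ marks, none of them steep, and $\sum_h\Gamma_h(\sigma_h)\le L$. By Markov's inequality, $P(\text{regular})\ge1-3\delta$.

We use two facts throughout. First, among $O(L)$ independently drawn sites, a collision has probability $o(1)$. Second, every admissible $x$ satisfies
$$v\cdot x\le2V^2+\sum_j\Gamma_j(v_j).$$
For regular profiles, with $O(L)$ coordinates overwritten arbitrarily, the second moment of the right side is bounded in terms of $V,K,L$. By Cauchy–Schwarz, a collision or a change of $o(1)$ in total variation therefore changes each expectation below by $o(1)$.

**Planting.** Fix a class $G$. Let $(\varphi_j)_{j\in G}$ be either the indicators of the middle zone or the functions of an active test. To *plant* $\varphi$ in $Z$, draw a site $j$ with probability $\pi_j/\pi_G$ and redraw $\omega_j$ from its base law reweighted by $\varphi_j$. Call the result $Z'$, and put $\mu=\sum_{j\in G}\mathbb E\varphi_j(Z_j)$.

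**Claim 6.** *The law of $(Z',j)$ is within total variation $O(\zeta^2+M\eta)$ of the law with density $\varphi_j(Z_j)/\mu$, relative to the law of $Z$ and counting measure on $G$. The law of $Z'$ is within $o(1)$ of that of $Z$.*

*Proof.* The ratios $\mathbb E\varphi_j(Z_j)/\pi_j$ agree within a factor $1+O(\zeta^2+M\eta)$. Up to this error, we may therefore choose $j$ proportionally to $\mathbb E\varphi_j(Z_j)$. This gives exactly the stated density.

The density of $Z'$ is then $\sum_j\varphi_j(Z_j)/\mu$. It has mean one and variance at most $\max_j\|\varphi_j\|_\infty/\mu$. This bound is at most $1/((M'-M)\pi_G)$ for the middle zone, and at most $1/(\zeta^2M'\pi_G)$ for an active test. Both are $o(1)$, because $\pi_G\ge\zeta/N_d$. ∎

Planting is a Markov kernel, so $O(L)$ successive plantings also change the law by only $o(1)$.

**The row of a regular profile.** Draw $z\sim D_\sigma$, with site $j_e$ for mark $e$. Call the light items other than these sites the *rest*. Set
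$$U(\sigma)=\mathbb E\,u(z),\quad p(\sigma)=\mathbb E\,p(z),\quad k(\sigma)=\mathbb E\,C(x(z)),\quad W(\sigma)=\mathbb E\sum_{j\in\text{rest}}z_jx_j(z).$$

The row has one slot for each mark $e$. Its level is $y_e=\lfloor\mathbb E\lfloor x_{j_e}(z)\rfloor\rfloor$, where both floors round to multiples of $\zeta$. A heavy item has level $y_h$, equal to $\mathbb E\,x_h(z)$ rounded down to a multiple of $\eta^2$. The budget $\mathbf b$ is the expected usage on the rest, plus $(\delta,\delta)$, rounded up to the grid.

By Jensen's inequality and the descriptors, any item in slot $e$ uses at most $\mathbb E\,\mathbf c_{j_e}(x_{j_e}(z))+(\zeta,\zeta)$. The row therefore uses at most $\mathbb E\,\mathbf C(x(z))+(3\delta,3\delta)$, in the reference and in any twin. In particular, it is admissible and costs at most $k(\sigma)+3\delta$.

We next choose the caps. For a test $(a,\lambda)$ that is active in $G$, plant it in the base vector and then apply the marks and heavy values of $\sigma$. Let $A_G(a,\lambda)$ be the expected allocation that the reference menu gives to the planted site.

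Let $a_G(\lambda)$ be the least $a$ for which the test is inactive or $A_G(a,\lambda)\le a$. It exists because $x_j\le1-3\delta$. Set $a_G=\max_{\lambda\in\Lambda}a_G(\lambda)$. If $a_G>\zeta$, minimality provides an active *witness test* $(a_G-\zeta,\lambda)$ with
$$A_G(a_G-\zeta,\lambda)>a_G-\zeta.\tag{3}$$

Finally, define
$$H(\sigma)=\min_{\lambda\in\Lambda}\Big\{\lambda\cdot\mathbf b+\sum_Gh_G(a_G,\lambda)\Big\},\qquad s(\sigma)=\sum_ey_e\big(t^+_{G(e)}-t^-_{G(e)}\big).$$
Taking $\lambda=(V+\delta,V+\delta)$ shows that $H\le5V^2$. Claim 5(c) gives $\sum_{\sigma\text{ regular}}P(\sigma)s(\sigma)=O(\delta)$. With $\xi=\delta^{1/4}$, the price of the row is
$$p(\sigma)+\big(H(\sigma)-W(\sigma)\big)^++s(\sigma)+\xi k(\sigma),\tag{4}$$
rounded up to a multiple of $\delta$.

The next two claims show that the caps are high enough and low enough, respectively.

**Claim 7.** *For every regular $\sigma$, $W(\sigma)\le H(\sigma)+O(\delta)$.*

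*Proof.* Fix $\lambda\in\Lambda$. Each item in the rest satisfies
$$z_jx_j\le\lambda\cdot\mathbf c_j(x_j)+\gamma_j(z_j;x_j,\lambda).$$
The first terms have expected sum at most $\lambda\cdot\mathbf b$. By Claim 5(b) and the bound on spare mass, the second terms contribute at most $\delta+o(1)$ on middle and spare items.

For deep items in class $G$, apply (1) with $a=a_G(\lambda)$. The terms $\gamma_j(z_j;a,\lambda)$ have expected sum at most $(1+O(M\eta))\,h_G(a_G,\lambda)$. Including the overwritten sites in the remaining terms changes their total by at most $L/(\zeta M')$. It thus suffices to bound
$$\mathbb E\sum_{j\in G}\varphi_j^{a,\lambda}(Z_j)\,\big(x_j(z)-a\big).$$

If the test is inactive, this is at most $2\zeta\pi_G$. If it is active, Claim 6 bounds it by $\mu\big(A_G(a,\lambda)-a+O(\zeta^2+M\eta)\big)$. Here $A_G(a,\lambda)\le a$ and $\mu\le2\pi_G/\zeta$. Summing over classes gives $o(1)$. Minimizing over $\lambda$ proves the claim. ∎

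**Claim 8.** *Let $\sigma,\sigma'$ be regular, and let $y,a,W,p$ belong to the row of $\sigma'$. Let $I$ match some marks of $\sigma$ to marks of $\sigma'$ in the same classes. Let $F$ be the unmatched marks of $\sigma'$, and $X$ those of $\sigma$. Then*
$$U(\sigma)\ge\sum_{(e,e')\in I}w_ey_{e'}+\sum_{e'\in F}t^-_{G(e')}y_{e'}+\sum_{e\in X}w_ea_{G(e)}+\sum_h\sigma_hy_h+W-p-o(1).\tag{5}$$
*When $\sigma'=\sigma$ and $I$ is the identity, equality holds up to $o(1)$.*

*Proof.* The equality follows from the definitions. For the inequality, we build a true type $v$ and a report $z$ from one base vector. Their heavy values follow $\sigma$ and $\sigma'$, respectively. Draw an independent site for each member of $I$, $F$ and $X$, and treat the sites as follows.

- At the site of $(e,e')\in I$, put mark $e$ in $v$ and mark $e'$ in $z$.
- At the site of $e'\in F$, plant the middle zone in $v$ and put mark $e'$ in $z$.
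- At the site of $e\in X$, put mark $e$ in $v$. If $a_{G(e)}>\zeta$, plant in $z$ the witness test of $\sigma'$ for this class. Otherwise leave $z$ unchanged there.

By Claim 6, the law of $v$ is within $o(1)$ of $D_\sigma$. The joint law of $z$ and the sites of $\sigma'$ is within $o(1)$ of the one used to define the row of $\sigma'$.

Incentive compatibility gives $u(v)\ge v\cdot x(z)-p(z)$. In the absence of collisions,
$$v\cdot x(z)=\sum_{\text{sites of }\sigma'}v_jx_j(z)+\sum_hv_hx_h(z)+\sum_{\text{rest of }\sigma'}z_jx_j(z)+\sum_{\text{sites of }X}(v_j-z_j)x_j(z).$$
Take expectations. The true value is at least $w_e$ at a matched site and at least $t^-_{G(e')}$ at a site of $F$. The first three sums therefore supply the terms of (5) for $I$, $F$, the heavy items, and $W$.

Now consider the site of $e\in X$. If a witness was planted there, then $z_j=o(1)$ by (2). Its expected allocation is at least $a_{G(e)}-o(1)$ by (3), since removing the other plantings changes the law by $o(1)$. If no witness was planted, then $v_j\ge z_j$ and $w_ea_{G(e)}\le V\zeta$. In both cases the site contributes at least $w_ea_{G(e)}-o(1)$. ∎

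*Proof of Proposition 4.* Offer the rows of all regular profiles to a twin buyer. With probability $1-O(\sqrt\delta)$, her profile $\sigma$ is regular and the following hold.

- (i) For all $G$, $a\in\mathcal A$ and $\lambda\in\Lambda$, the sum of $\gamma_j(v_j;a,\lambda)$ over deep items of $G$ is within $\delta/N_d$ of the reference value $h_G(a,\lambda)$.
- (ii) The sum of $\Gamma_j(v_j)$ over middle class items and spare items is at most $\sqrt\delta$.
- (iii) For every $\lambda\in\mathcal L\setminus\mathcal R$, $\sum_{j\text{ light}}\Gamma_j^\lambda(v_j)\ge K'/2$.

Property (i) follows from Chebyshev's inequality, since each variance is at most $2K/M'$. Property (ii) follows from Markov's inequality. In (iii), the summands lie in $[0,V]$ and have total mean at least $K'-VK/\eta-\eta$, so Chebyshev's inequality applies again. Assume that all these events occur.

*Her own row.* Let her fill its slots with her top items. Since $\mathbf b>0$, convex duality shows that Step 3 is worth
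$$\min_{\lambda\ge0}\Big\{\lambda\cdot\mathbf b+\sum_{j\text{ remaining}}\gamma_j(v_j;\mathrm{cap}_j,\lambda)\Big\}.$$
We show that this is at least $H(\sigma)-O(\delta)$. If a coordinate of $\lambda$ exceeds $5V^2/\delta$, the first term is already at least $5V^2\ge H(\sigma)$. Otherwise round $\lambda$ up to $\rho\in\mathcal L$.

- If $\rho\in\mathcal R$, compare with $\rho+(\delta,\delta)\in\Lambda$ and use (i).
- If $\rho\notin\mathcal R$, every cap is at least $\zeta$. Concavity and (iii) bound the sum below by $\zeta(K'/2-LV)\ge5V^2$.

By Claim 7, the equality in Claim 8, and (4), her own row gives utility at least
$$U(\sigma)-s(\sigma)-\xi k(\sigma)-O(\delta).\tag{6}$$

*Any row.* Suppose she picks the row of $\sigma'$. Her way of filling its slots defines a matching $I$. Each slot in $F$ holds an item outside the top zone, whose value is at most $t_G^++\zeta$. Each top item in $X$ is received at level at most its cap. By weak duality, (i) and (ii), the other remaining items are worth at most $H(\sigma')+O(\sqrt\delta)$.

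The charge $s(\sigma')$ covers the difference between $t^+$ and $t^-$. Also, $H-(H-W)^+\le W$. By (5), her utility is therefore at most
$$U(\sigma)-\xi k(\sigma')+O(\sqrt\delta).\tag{7}$$
The same bound holds for leaving, with $k=0$.

*The payoff.* Comparing (6) and (7), the row she actually chooses satisfies
$$k(\sigma')\le k(\sigma)+\big(s(\sigma)+O(\sqrt\delta)\big)/\xi.$$
Her utility is at least (6). Averaging, and charging at most $2B$ for the exceptional event, gives payoff at least
$$\sum_{\sigma\text{ regular}}P(\sigma)\big(\min\{U(\sigma),B\}-k(\sigma)\big)-O(\delta^{1/4}).$$
Since $\min\{\cdot,B\}$ is concave, this is at least $J_B(\mathcal M_0)-O(\delta^{1/4})$. Taking $\delta$ small enough completes the proof. ∎

## 3 Unbounded Instances

We now allow one buyer with arbitrary independent values. Each item has a list of *modes*. A mode consists of a fee $f_j\ge0$ borne by the designer and a convex, nondecreasing, piecewise-linear cost $c_j$ with $c_j(0)=0$. We consider two cases.

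- In the *additive case*, there are no further restrictions.
- In the *unit-demand case*, each item has one mode, with zero fee and linear cost. Every entry must satisfy $\sum_jx_j\le1$.

A *solution* consists of a mode for each item and a menu. Its *utility* is $\mathbb E\,u$, and its *total cost* is $\sum_jf_j+\mathbb E\,C(x)$. Its *net value* is their difference. The buyer breaks ties toward lower cost, so any other tie-breaking gives a lower bound on net value.

**Theorem 9.** *For fixed $\varepsilon>0$, one can list in polynomial time solutions with polynomial-time best responses that satisfy the following. If some solution has utility at most $1$, total cost at most $1$, and net value $J^*$, then a listed solution has net value at least $J^*-\varepsilon$.*

*Proof.* Call the given solution the reference. We may take its menu to be finite. Let $1/\delta$ be a large integer. In this proof, $O(\cdot)$ hides absolute constants.

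**Separating the scales.** Put $R=u+C(x)$, so $\mathbb E R\le2$. Among the first $2/\delta$ values $B=\delta^{-1},\delta^{-4},\delta^{-7},\dots$, one satisfies
$$\mathbb E\big[R\,\mathbf 1\{B<R\le B/\delta^3\}\big]\le\delta.$$
The algorithm tries them all. For this $B$, we have $\Pr[R>B]=O(\delta/B)$.

Set $T=B/\delta^2$ and $\psi=(u-T)^+$. When $R>B$,
$$u-C\le\psi-C\,\mathbf 1\{u>T\}+R\,\mathbf 1\{R\le T/\delta\}+\delta R.$$
Indeed, if $u>T$, the last two terms are at least $T$. If $u\le T$ and $R>T/\delta$, the left side is negative. In the remaining case, $u-C\le R$ suffices. Consequently,
$$\mathbb E[u-C]\le\underbrace{\mathbb E[(u-C)\mathbf 1\{R\le B\}]}_{J_{\rm main}}+\underbrace{\mathbb E[\psi-C\,\mathbf 1\{u>T\}]}_{J_{\rm rare}}+3\delta.\tag{8}$$

For each mode, define
$$V_0=B^2/\delta,\qquad \bar x_j=\max\{x\le1:c_j(x)\le B\},\qquad \hat v_j=v_j\mathbf 1\{v_j\bar x_j\le V_0\}.$$

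**Easy cases.** A solution of net value at least $1$ proves the theorem. We list solutions so that, if none has net value at least $1$, the reference modes satisfy (A) below. In the additive case they also satisfy (B) and (C).

- (A) $\sum_j\Pr[v_j\ne\hat v_j]\le8B/V_0$.
- (B) $\sum_j\mathbb E\max_{x\le\bar x_j}\{\hat v_jx-64c_j(x)\}\le20V_0$.
- (C) Every collection of single-item menus has total expected utility minus allocation cost at most $2$.

Suppose (A) fails. Lemma 3, with the negated fee as score, finds modes with total fee at most $1$ and sum at least $6B/V_0$. Offer every feasible $x$ with $C(x)\le B$ for free. With probability at least $3B/V_0$, some item has $v_j\bar x_j>V_0$. The utility is thus at least $3B$, and the total cost is at most $B+1$.

Suppose (B) fails. Lemma 3 similarly finds modes with total fee at most $1$ and sum at least $16V_0$. Let $Y$ and $Y'$ be the total value and allocation cost of the itemwise maximizers. Then $\mathbb EY\ge16V_0+64\,\mathbb EY'$. Offer every $x$ with $C(x)\le4\,\mathbb EY'+1$ for free. By Markov's and Chebyshev's inequalities, with probability at least $1/2$ the maximizers are available and $Y\ge\mathbb EY/2$. The utility is at least $4V_0+16\,\mathbb EY'$, and the total cost is at most $4\,\mathbb EY'+2$.

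For (C), list the best solution that treats the items separately. It is found by one linear program per item and mode. If its net value is below $1$, then (C) holds, because the reference fees total at most $1$.

**The main part.** Turn each mode into a version by taking $\bar x_j$ as the unit of allocation and $\hat v_j\bar x_j$ as the value. Set $d_j(x)=0$ in the additive case and $d_j(x)=\bar x_jx$ in the unit-demand case. Let $V=100V_0B/\delta$.

In the additive case, (B) gives $g(V,V)\le V$. In the unit-demand case, $g(V,V)=0$, since either the rescaled cost is $Bx$ or $d_j(x)=x$.

Let $\mathcal M_0$ consist of the reference entries with cost at most $B$ and price at most $V$. In the additive case, (B) gives
$$\mathbb E\big[\hat v\cdot x\,\mathbf 1\{C(x)\le B\}\big]\le64B+20V_0.$$
In the unit-demand case this expectation is at most $2V_0$. Since $p\le v\cdot x$, Markov's inequality gives $\Pr[v=\hat v,\ C\le B,\ p>V]\le\delta/B$.

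Thus, outside an event of probability $O(\delta/B)$, we have $v=\hat v$, $R\le B$ and $p\le V$. Such a buyer can keep her reference entry. Hence
$$J_B(\mathcal M_0)\ge J_{\rm main}-O(\delta).\tag{9}$$

**The rare part.** We use the deletion argument of [8, 15]. Let $v'$ be an independent copy of $v$. We have $\Pr[\psi(v')>0]\le1/T$. Replacing coordinates one at a time and using monotonicity gives
$$(1-1/T)\,\mathbb E\psi\le\mathbb E\big(\psi(v)-\psi(v')\big)^+\le\sum_j\mathbb E\big[\psi(v)-\psi(0,v_{-j})\big].\tag{10}$$

Fix a vector $z$ and a threshold $\tau\in\{T/2,T\}$. Define a single-item rule for item $j$ that gives a buyer of value $t$ the allocation
$$x_j(t,z_{-j})\,\mathbf 1\{u(t,z_{-j})>\tau\}$$
and the utility $(u(t,z_{-j})-\tau)^+-(u(0,z_{-j})-\tau)^+$. This utility is convex and vanishes at zero, and the allocation is its subgradient. The rule is therefore a menu with nonnegative prices.

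Let $U_\tau(z)$ and $K_\tau(z)$ be the total expected utility and allocation cost of these $m$ menus. Draw $z$ from the prior. Then $\mathbb EK_\tau=\mathbb E[C\,\mathbf 1\{u>\tau\}]\le1$, and (10) gives
$$\mathbb E[U_T-K_T]\ge J_{\rm rare}-1/T.\tag{11}$$

*Additive case.* For each item and mode, let $\Psi_j\ge0$ be the maximum over single-item menus of
$$\mathbb E\big[u_j-c_j(x_j)-2B\,\mathbf 1\{x_j>0\}\big].$$
Allocations are monotone, so this takes one linear program for each choice of the lowest value served.

Suppose $u(z)\le T/2$. Then the expected number of items with positive allocation in the menus for $\tau=T$ is at most $2U_{T/2}(z)/T$. By (C), this is at most $2(2+K_{T/2}(z))/T$. The other vectors $z$ have probability at most $2/T$, and (C) bounds $U_T(z)-K_T(z)$ by $2$ on them. It follows from (11) that the reference modes satisfy
$$\sum_j\Psi_j\ge J_{\rm rare}-O(B/T).\tag{12}$$

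Give each version the score $\Psi_j-f_j-2B\Pr[v_j\ne\hat v_j]$, and apply Proposition 4 with error $\delta$. For each listed pair, let the buyer choose between its menu and the combination of the single-item menus attaining the $\Psi_j$.

If all her single-item allocations are zero, she may use the listed menu. Otherwise, she obtains at least her total single-item utility, at a cost of at most her total single-item cost plus $B$. The listed menu's payoff always lies in $[-B,B]$. Hence the combined solution has net value at least $J_B$ plus the total score. By (8), (9), (12) and (A), one such solution has net value at least $J^*-O(\delta)$.

*Unit-demand case.* Average the rule for item $j$ with $\tau=T$ over $z$. Let $a(t)$ be its allocation, and let $t_1<t_2<\cdots$ be the positive support values. Post the price $t_{\ell-1}$ with probability $a(t_\ell)-a(t_{\ell-1})$, using $t_0=0$ and zero in place of $a(t_0)$. Otherwise withhold the item. The buyer purchases when her value exceeds the price.

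This does not increase allocation. By convexity, it does not decrease utility. These random prices have total expected cost at most $1$ and total sale probability at most $\Pr[u>T]\le1/T$.

Solve the linear program that maximizes total utility minus cost over such price distributions, subject to these two constraints. By (11), its value is at least $J_{\rm rare}-1/T$. A basic optimal solution has at most $m+2$ nonzero variables, so drawing the prices independently yields at most four price vectors.

Apply Proposition 4 with error $\delta$. For each price vector and each listed menu, add the option of buying one item at its price. The event that no other item is worth buying has probability at least $1-1/T$ and is independent of item $j$. Thus restricting the buyer to one item retains a $1-1/T$ fraction of the total utility. The interaction with the listed menu costs $O(B/T)$, as in the additive case, and (A) bounds the loss from $v\ne\hat v$ by $O(\delta)$. One of these solutions therefore has net value at least $J^*-O(\delta)$. ∎

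## 4 Many Bidders

We prove Theorems 1 and 2 with loss $O(\varepsilon)$, and then rescale $\varepsilon$.

For a random variable $X\in[0,1]$, let $\mathrm{Top}_s(X)$ be the largest value of $\mathbb E[X\mathbf 1_A]$ over possibly randomized events $A$ of probability $s$. It is convex in $X$, and by [21],
$$\mathrm{Top}_s(X)=\min_{\theta\in[0,1]}\{s\theta+\mathbb E(X-\theta)^+\}.$$
The minimizers can be chosen nonincreasing in $s$.

Write $\beta(\mathbf s)=1-\prod_i(1-s_i)$. The interim allocations of a single item satisfy $\sum_i\mathrm{Top}_{s_i}(x_{ij})\le\beta(\mathbf s)$, because at most one bidder wins. Appendix A proves the following converse.

**Lemma 10.** *Suppose each bidder efficiently computes numbers $x_{ij}\in[0,1]$ from her report and independent private coins. Suppose that, under truthful reporting, for every $j$ and $\mathbf s\in[0,1]^n$,*
$$\sum_i\mathrm{Top}_{s_i}(x_{ij})\le(1+O(\varepsilon))\beta(\mathbf s)+O(\varepsilon^2).\tag{13}$$
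*For some $\alpha=1-O(\varepsilon)$, one can compute with high probability a feasible allocation rule with the following property. For any report of bidder $i$, if the others are truthful, she receives item $j$ with probability exactly $\alpha x_{ij}$.*

### 4.1 Coordinating the Single-Buyer Solutions

We assign each solution a vector of *loads*, and require all loads together to lie in a downward-closed polytope $\mathcal Z$.

**Unit-demand bidders.** The loads are $y_{ij}=\mathbb E\,x_{ij}$. The constraints are $\sum_iy_{ij}\le\min\{k_j,n\}$. Given multipliers $\nu\ge0$, item $j$ has cost $\nu_{ij}x$ for bidder $i$.

**Additive bidders.** Put $\kappa=\varepsilon^2/n$. Let $\mathcal S$ consist of the numbers $1-(1-\kappa)^k$ with $k=\lceil(1+\varepsilon)^\ell\rceil$, $\ell=0,1,\dots$, stopping at the first that is at least $1-\varepsilon$. Let $\Theta$ consist of the numbers $(\varepsilon/n)(1+\varepsilon)^\ell$, stopping at the first that is at least $1$.

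A mode is a nonincreasing sequence $(\theta_s)_{s\in\mathcal S}$ in $\Theta$. There are at most $2^{|\mathcal S|+|\Theta|}=(n/\varepsilon)^{O(1/\varepsilon)}$ modes. The loads are
$$y_{ijs}=s\theta_s+\mathbb E(x_{ij}-\theta_s)^+\ \ge\ \mathrm{Top}_s(x_{ij}).$$
Given multipliers $\nu\ge0$, the mode has fee $\sum_s\nu_{ijs}s\theta_s$ and cost $\sum_s\nu_{ijs}(x-\theta_s)^+$.

The polytope $\mathcal Z$ is defined by nonnegativity and
$$\sum_iy_{ijs_i}\le\beta(\mathbf s)\qquad\text{for all }j\text{ and }\mathbf s\in(\mathcal S\cup\{0\})^n,$$
where $y_{ij0}=0$. The right side depends only on the sum of the exponents $k$, so dynamic programming gives a polynomial-time separation oracle. The polytope contains the vector with coordinates $s/n$.

In both cases, the total cost of the solutions is $\nu\cdot y$. The loads are at most $3$, and $\mathcal Z$ contains a vector with inverse-polynomial coordinates. Moreover, an optimal mechanism yields solutions whose loads lie in $(1+2\varepsilon)\mathcal Z$. For additive bidders, this follows by rounding the minimizing thresholds up to $\Theta$. The resulting load is at most $(1+\varepsilon)\mathrm{Top}_s(x_{ij})+\varepsilon s/n$.

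**Lemma 11.** *With high probability, one can compute polynomially many profiles of solutions and a number $r\ge1$ with the following properties. Their average load $\bar y$ lies in $r\mathcal Z$, and their average total utility $\bar U$ satisfies $\bar U/r\ge(1-O(\varepsilon))\mathrm{OPT}$.*

*Proof.* Suppose first that we know $S\in[\mathrm{OPT},2\,\mathrm{OPT}]$ and can evaluate solutions. Let
$$\mathcal K=\Big\{(\nu,\mu):\nu\ge0,\ \max_{z\in\mathcal Z}\nu\cdot z\le\mu\le S\Big\}.$$
At any point of $\mathcal K$, the solutions from an optimal mechanism have total utility $\mathrm{OPT}$ and total cost at most $(1+2\varepsilon)\mu$.

For each bidder, run Theorem 9 at every power-of-two scale between $\varepsilon S/n$ and $8S$, and keep the solution of highest net value. One of these scales is within a factor two above the maximum of her optimal utility, her optimal total cost, and $\varepsilon S/n$. These scales sum to $O(S)$. We thus obtain solutions with total utility $U$ and loads $y$ such that
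$$U-\nu\cdot y+\mu\ge\mathrm{OPT}-O(\varepsilon S).\tag{14}$$

Choose $(\nu,\mu)$ by online gradient descent, using the left side of (14) as the loss. On a convex set of diameter $D$, with gradients of norm at most $G$, its average regret after $t$ rounds is $O(DG/\sqrt t)$ [22]. Here $D/S$ and $G$ are polynomially bounded. The ellipsoid method gives separation and projection for $\mathcal K$ to the required accuracy [16]. Polynomially many rounds therefore give average regret at most $\varepsilon S$.

Let $r$ be the least number at least $1$ with $\bar y\in r\mathcal Z$. Minimizing the average loss over $\mathcal K$ yields
$$\bar U-S(r-1)\ge\mathrm{OPT}-O(\varepsilon S).$$
Since $S\ge\mathrm{OPT}$, we obtain $\bar U\ge r(\mathrm{OPT}-O(\varepsilon S))$.

It remains to remove the two assumptions. Loads can be estimated to inverse-polynomial accuracy by sampling. Rounding these estimates upward changes $r$ by $O(\varepsilon)$.

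For utilities, put $W_i=\sum_j\mathbb E\,v_{ij}$. Giving away one item shows that $W_i\le m\,\mathrm{OPT}$, and clearly $\mathrm{OPT}\le\sum_iW_i$. Sample $v_i$ from the prior reweighted by $\sum_jv_{ij}/W_i$. To do so, choose $j$ proportionally to $\mathbb E\,v_{ij}$ and size-bias that coordinate. Then $W_iu_i(v_i)/\sum_jv_{ij}$ is an unbiased estimator of utility and lies in $[0,W_i]$. Polynomially many samples suffice.

Finally, try every power of two $S$ between $\max_iW_i/m$ and $2\sum_iW_i$, and keep the best estimated ratio $\bar U/r$. ∎

### 4.2 Additive and Unit-Demand Bidders

For each bidder, average the allocation and payment rules from Lemma 11 and divide by $r$. The resulting rules $(x_i,p_i)$ are incentive compatible and individually rational. They have nonnegative payments and total utility at least $(1-O(\varepsilon))\mathrm{OPT}$.

Suppose we can implement the interim allocation $\alpha'x_i$ exactly, for some constant $\alpha'$. Following [12], charge bidder $i$ the fraction $p_i/(v_i\cdot x_i)$ of her reported value for what she receives, or zero if the denominator vanishes. The fraction is at most one, and her expected payment for any report is $\alpha'p_i$. The mechanism is therefore BIC and ex-post individually rational. It retains an $\alpha'$ fraction of the utility.

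*Proof of Theorem 1.* By convexity of $\mathrm{Top}$, we have $\sum_i\mathrm{Top}_{s_i}(x_{ij})\le\beta(\mathbf s)$ for every $\mathbf s\in(\mathcal S\cup\{0\})^n$. We extend this to arbitrary $\mathbf s$.

Lower any $s_i>\max\mathcal S$ to $\max\mathcal S$. This loses at most a factor $1-\varepsilon$ in its term. Now write each $s_i$ as $1-(1-\kappa)^{k}$, with $k$ real, and round it up to the grid. Its exponent grows to at most $(1+\varepsilon)k+1$. Hence $\beta$ grows to at most $(1+\varepsilon)\beta(\mathbf s)+n\kappa$. This proves (13), and Lemma 10 completes the proof. ∎

*Proof of Theorem 2.* We may assume $k_j\le n$ for the first assertion. Each bidder requests at most one item according to the lottery $x_i$, and then a uniformly random copy of it. For each copy, the request probabilities $q_i$ sum to at most one. Therefore
$$(1-1/e)\sum_i\min\{s_i,q_i\}\le1-\exp\Big(-\sum_i\min\{s_i,q_i\}\Big)\le\beta(\mathbf s).$$
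Apply Lemma 10 to each copy, using $1-1/e$ times the indicator of a request. Each request is granted with probability exactly $\alpha(1-1/e)$, and nobody receives an item she did not request.

Now suppose $k_j\ge\varepsilon^{-3}$ for all $j$. Let bidder $i$ request according to $(1-\varepsilon)x_i$. Tentatively grant her request for $j$ if fewer than $k_j$ other bidders request $j$. This is feasible. By Chebyshev's inequality, it succeeds with probability at least $1-1/(\varepsilon^2k_j)\ge1-\varepsilon$. The thinning procedure in the proof of Lemma 10 makes this probability exactly $1-2\varepsilon$. ∎

## 5 Discussion and Future Directions

For additive bidders with independent values, the optimal consumer surplus is itself a tractable benchmark, up to any fixed accuracy. The theorems also cover a weighted sum of bidders' utilities with public positive weights, by rescaling each bidder's values and payments.

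**Beyond additive bidders.** We do not obtain an approximation scheme for unit-demand bidders with one copy of each item. Our single-buyer theorem loses only $\varepsilon$, but combining the buyers loses a factor $1-1/e$. Removing this loss appears to require control of the joint availability of items. Submodular valuations also remain open.

**Stronger incentives and simpler mechanisms.** Our mechanisms use the prior and are BIC. We make no claim about dominant strategies. It would also be useful to reduce the dependence on $\varepsilon$, which is driven by the nested pigeonhole arguments of Claim 5.

## References

1. S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM J. Comput.*, 2014.
2. S. Alaei, H. Fu, N. Haghpanah, J. Hartline, A. Malekian. Bayesian optimal auctions via multi- to single-agent reduction. *EC*, 2012.
3. M. Babaioff, Y. Gonczarowski, N. Nisan. The menu-size complexity of revenue approximation. *STOC*, 2017.
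4. M.-F. Balcan, A. Blum, J. Hartline, Y. Mansour. Mechanism design via machine learning. *FOCS*, 2005.
5. K. Border. Reduced form auctions revisited. *Economic Theory*, 2007.
6. Y. Cai, C. Daskalakis. Extreme-value theorems for optimal multidimensional pricing. *FOCS*, 2011.
7. Y. Cai, C. Daskalakis, S. M. Weinberg. An algorithmic characterization of multi-dimensional mechanisms. *STOC*, 2012.
8. Y. Cai, Y. Li, J. Wu. Artificial currency and separate selling: A constant approximation for consumer surplus. arXiv:2611.14509, 2026.
9. C. Daskalakis, S. M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. *EC*, 2012.
10. S. Dughmi, J. Hartline, R. Kleinberg, R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. *STOC*, 2017.
11. T. Ezra. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693, 2026.
12. T. Ezra, D. Schoepflin, A. Shaulker. Multi-parameter mechanisms for consumer surplus maximization. arXiv:2402.16972, 2024.
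13. D. Fotakis, D. Tsipras, C. Tzamos, E. Zampetakis. Efficient money burning in general domains. *Theory Comput. Syst.*, 2016.
14. K. Goldner, T. Lundy. Multidimensional Bayesian utility maximization: Tight approximations to welfare. arXiv:2402.12340, 2024.
15. K. Goldner, T. Lundy, T. Tsilivis. A constant-factor approximation to multidimensional consumer utility. arXiv:2610.10516, 2026.
16. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
17. J. Hartline, T. Roughgarden. Optimal mechanism design and money burning. *STOC*, 2008.
18. M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.*, 2016.
19. M. Jackson, H. Sonnenschein. Overcoming incentive constraints by linking decisions. *Econometrica*, 2007.
20. P. Kothari, D. Mohan, A. Schvartzman, S. Singla, S. M. Weinberg. Approximation schemes for a unit-demand buyer with independent items via symmetries. *FOCS*, 2019.
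21. R. T. Rockafellar, S. Uryasev. Conditional value-at-risk for general loss distributions. *J. Banking & Finance*, 2002.
22. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.

## A Omitted Proofs

### A.1 Proof of Lemma 3

Round every coordinate down to a multiple of $\eta/m$. Process the items in order. For each attainable vector of rounded partial sums, capped at $R$, keep a partial selection of highest score. There are at most $(mR/\eta+2)^d$ states. Any selection reaches a final state, and the selection stored there has at least its score. Both selections have true capped sums between that state and that state plus $\eta$. ∎

### A.2 Proof of Lemma 10

We use two published results.

- **Border's theorem and its algorithmic form** [2, 5, 7]. Suppose bidders have independent, explicitly given finite type distributions with full support. Target interim winning probabilities $X_i$ for one item are implementable if and only if $\sum_i\mathrm{Top}_{s_i}(X_i)\le\beta(\mathbf s)$ for all $\mathbf s$. An implementing auction can be computed in polynomial time.
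- **Linear Bernoulli factories** [18]. Given $c>1$, $\Delta>0$, and a coin of unknown bias $q$ with $cq\le1-\Delta$, one can generate a coin of bias exactly $cq$ using $O(c/\Delta)$ flips in expectation.

Put $\Delta=\varepsilon^2/n$ and $\alpha=1-c_0\varepsilon$, for a sufficiently large absolute constant $c_0$. Let $X_{ij}$ be $\alpha x_{ij}+2\Delta$, rounded up to a multiple of $\Delta$. Then $X_{ij}\le1-\varepsilon$. By sampling, estimate its law within total variation $\Delta/n$. Give positive probability to every multiple of $\Delta$ in $(0,1-\varepsilon]$.

Treat $X_{ij}$ as both the bidder's type and her target winning probability. Border's inequalities hold for the estimated laws:

- If $\sum_is_i\le\varepsilon$, the left side is at most $(1-\varepsilon)\sum_is_i\le\beta(\mathbf s)$.
- Otherwise $\beta(\mathbf s)\ge\varepsilon/2$. By (13), the left side is at most $\alpha(1+O(\varepsilon))\beta(\mathbf s)+O(\varepsilon^2)$, which is at most $\beta(\mathbf s)$ for large $c_0$.

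Compute the corresponding auction for each item. Against truthful opponents, any report of bidder $i$ wins with some probability
$$W\ge X_{ij}-\Delta\ge\alpha x_{ij}+\Delta.$$

It remains to thin this probability exactly. Fresh simulations of her opponents provide coins of bias $W$. Put $w=\alpha x_{ij}+\Delta/2$. The Bernoulli factory provides coins of bias $(1-W)/(1-w)\le1-\Delta/2$.

Draw $\ell\ge0$ with probability $w(1-w)^\ell$, and succeed if $\ell$ such coins all show heads. The success probability is
$$\sum_{\ell\ge0}w(1-W)^\ell=w/W.$$
Let the auction's winner keep the item only if this trial succeeds and an independent coin of bias $\alpha x_{ij}/w$ shows heads. She receives it with probability exactly $\alpha x_{ij}$. Since $w\ge\Delta/2$ and $1-w\ge\varepsilon$, the expected number of simulations is polynomial. ∎
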